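\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The $L^6$-norm of arithmetic eigenfunctions]{The $L^6$-norm bound for arithmetic eigenfunctions via boundary arc estimates}
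\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a Hecke--Maass form of $L^2$-norm one and spectral parameter $\la$ on a compact arithmetic hyperbolic surface $X$. We give a short proof of the bound $\|\psi\|_{L^6(X)}\lesssim_\e\la^{\frac5{36}+\e}$ of Hou and Huang. We write $\psi$ as a Poisson integral and show by a single amplification that a boundary arc of length $\theta$ contributes at most $\la^{\frac5{12}+\e}\theta^{\frac12}$. The theorem follows from H\"ormander's $L^2$ estimate after cutting an arc into three pieces with comparable contributions. The proof uses no pseudo-differential operators and no induction on scales.
\end{abstract}

\maketitle

\section{Introduction}
Fix an indefinite quaternion division algebra $D$ over $\BQ$ and a maximal order $R\subset D$. The elements of $R$ of reduced norm one form a group $\Gamma$, which acts on the hyperbolic disc $\BD$ with compact quotient $X$. This paper gives a short proof of a theorem of Hou and Huang \cite{HH} on the $L^6$-norm of a Hecke--Maass form $\psi$ on $X$. Throughout, $\|\psi\|_{L^2(X)}=1$ and $\Delta\psi+(\frac14+\la^2)\psi=0$ with $\la$ large.

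\subsection{Bounds for Laplace eigenfunctions}
On any compact surface, an $L^2$-normalized eigenfunction of frequency $\la$ has $L^6$-norm $O(\la^{1/6})$, by Sogge \cite{Sog88}. The exponent $6$ is critical: Sogge's other $L^q$ bounds follow from this one by interpolation with the $L^2$-norm and with the sup-norm bound $O(\la^{1/2})$. On the sphere it is attained both by functions concentrating at a point and by functions concentrating along a geodesic. An improvement therefore has to exclude these two kinds of concentration, and all the intermediate ones.

\subsection{Bounds for Hecke--Maass forms}
Iwaniec and Sarnak \cite{IS} used amplification to prove
\begin{equation}\label{eq:IS}
\|\psi\|_{L^\infty(X)}\lesssim_\e\la^{\frac5{12}+\e},
\end{equation}
which saves a power of $\la$ for $q>6$. Marshall's geodesic restriction theorem \cite{Mar} leads to a saving for $2<q<6$. Humphries and Khan \cite{HK} obtained $\|\psi\|_{L^4(X)}\lesssim_\e\la^{3/152+\e}$ from moments of $L$-functions, and with \eqref{eq:IS} this gives the exponent $\frac{26}{171}$ at $q=6$. On the modular surface, Ki \cite{Ki} bounded the $L^4$-norm by $\la^\e$, and Zhu \cite{Zhu} has recently given an asymptotic formula for it. Both use the Fourier expansion at the cusp, which $X$ does not have. In the compact case the following is Theorem 1.1 of \cite{HH}.

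\begin{theorem}[Hou--Huang]\label{thm:main}
For every $L^2$-normalized Hecke--Maass form $\psi$ on $X$ with large spectral parameter $\la$,
\[
\|\psi\|_{L^6(X)}\lesssim_\e\la^{\frac5{36}+\e}.
\]
\end{theorem}

\subsection{Proof strategy}
Let $\BT=\partial\BD$, with rotation-invariant probability measure $d\zeta$. For $f\in L^2(\BT)$ and an arc $I\subset\BT$, of length $|I|$, put
\[
E_If(z)=\int_IP(z,\zeta)^{\frac12+i\la}f(\zeta)\,d\zeta,\qquad P(z,\zeta)=\frac{1-|z|^2}{|z-\zeta|^2}.
\]
We count $\BT$ itself as an arc. Fix a closed disc $Z\subset\BD$, centered at $0$, that contains a fundamental domain for $\Gamma$. Our first step involves no arithmetic.

\begin{theorem}\label{thm:local}
Let $\la\ge1$, $0<\delta\le\frac12$ and $f\in L^2(\BT)$. Suppose that
\begin{equation}\label{eq:hyp}
|E_If(z)|\le M|I|^{\frac12}\qquad\text{for all }z\in Z\text{ and all arcs }I\text{ with }|I|\ge\delta.
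\end{equation}
Then, with a constant depending only on $Z$,
\[
\|E_\BT f\|_{L^6(Z)}^6\lesssim\la^{-2}(\log\tfrac1\delta)^4M^2\|f\|_2^4+\delta^3M^6.
\]
\end{theorem}

The second step verifies \eqref{eq:hyp} for the boundary values of $\psi$.

\begin{theorem}\label{thm:arc}
Let $\psi$ be as in Theorem \ref{thm:main} and let $\e>0$. There is $f\in L^2(\BT)$ such that $\|f\|_2\lesssim_\e\la^{\frac12+\e}$, $\psi=E_\BT f+O_\e(1)$ on $Z$, and
\begin{equation}\label{eq:arc}
|E_If(z)|\lesssim_\e\la^{\frac5{12}+\e}|I|^{\frac12}\qquad\text{for all }z\in Z\text{ and all arcs }I\text{ with }|I|\ge\la^{-\frac56}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:local} to this $f$, with $\delta=\la^{-5/6}$ and $M\lesssim_\e\la^{5/12+\e}$. We get
\[
\|\psi\|_{L^6(X)}^6\lesssim_\e1+\la^{-2}(\log\la)^4\la^{\frac56+2\e}\la^{2+4\e}+\la^{6\e}\lesssim_\e\la^{\frac56+7\e}.\qedhere
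\]
\end{proof}

Theorem \ref{thm:local} is proved in Section \ref{sec:local}. Theorem \ref{thm:arc} is proved in Section \ref{sec:arc}, using a lattice point count from Section \ref{sec:count}. Apart from basic facts on Hecke operators, the principal series, primes and divisors, we quote only van der Corput's lemma and H\"ormander's $L^2$ estimate. In particular \eqref{eq:IS} is not assumed; it follows from the case $I=\BT$ of \eqref{eq:arc}.

The plan of combining a bilinear estimate with amplified sup-norm bounds for directional pieces of $\psi$ is due to Hou and Huang. Their pieces are microlocalized within $\theta$ of a geodesic, and they bound them by $\la^\e(\la\theta)^{5/12}$. The square of this does not absorb the loss $\theta^{-1}$ in the bilinear estimate. They make up the difference with a second amplification, for the $L^2$-norms of the pieces, and combine the two in an iteration over scales. Our pieces are localized only by an endpoint at infinity, and the factor $|I|^{1/2}$ in \eqref{eq:arc} absorbs the loss exactly. No Kakeya--Nikodym estimate is then needed. Also, cutting off on $\BT$ produces exact eigenfunctions, so there are no commutators to estimate. This uses the hyperbolic structure, whereas the reduction in \cite{HH} applies to any compact surface.

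Several other ideas are borrowed. Theorem \ref{thm:local} is a hyperbolic version of the refined Strichartz and Stein--Tomas inequalities (see \cite{KV,FLS}). Its proof uses the change of variables from H\"ormander's proof \cite{Hor} of the Carleson--Sj\"olin theorem, and the dyadic splitting of Rademacher and Menshov. Lemma \ref{lem:f} is the averaging argument of Bernstein and Reznikov \cite{BR}. For fixed $\la$, the exponent $\frac12$ in \eqref{eq:arc} is the H\"older exponent found by Otal \cite{Ota}. The amplifier is that of \cite{IS}, applied through Cauchy--Schwarz in the manner of Venkatesh \cite{Ven}; see Assing and Toma \cite{AT} for amplification of localized vectors in the sup-norm problem. Counting on average over the norm, with square norms treated separately, goes back to Harcos and Templier \cite{HT}; see Saha \cite{Sah} for division algebras.

\subsection{Notation}
Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, and $A\sim B$ means that $A\lesssim B$ and $B\lesssim A$. Constants may depend on $R$, $Z$ and $\e$, and $\e$ may change by a constant factor from line to line. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\BT)$, and identify an interval of real numbers $t$ with the arc of points $e^{it}$. Hyperbolic and Euclidean area are comparable on $Z$, so either may be used there.

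\section{Reduction to boundary arc estimates}\label{sec:local}

\subsection{A bilinear estimate}
We use H\"ormander's $L^2$ estimate \cite{Hor}, \cite[Chapter IX, \S1.1]{Ste}. It says that if $a\in C_0^\infty(\BR^2\times\BR^2)$, and $\phi$ is real and smooth with $\det(\partial^2\phi/\partial x\partial y)\ne0$ near the support of $a$, then
\begin{equation}\label{eq:Hor}
\Bigl\|\int e^{i\la\phi(x,y)}a(x,y)h(y)\,dy\Bigr\|_{L^2(\BR^2)}\lesssim_{a,\phi}\la^{-1}\|h\|_{L^2(\BR^2)}.
\end{equation}

\begin{lemma}\label{lem:bil}
There is $c\in(0,1]$, depending only on $Z$, such that for disjoint intervals $I,J\subset[0,2\pi]$ lying in a common interval of length $c$,
\[
\dist(I,J)\int_Z|E_If\,E_Jf|^2\lesssim\la^{-2}\|f\|_{L^2(I)}^2\|f\|_{L^2(J)}^2.
\]
\end{lemma}

\begin{proof}
Let $I$ lie to the left of $J$, at positive distance. On $I\times J$ the map
\[
(s,t)\mapsto(u,v)=\Bigl(\frac{s+t}2,\ \cos\frac{t-s}2\Bigr)
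\]
is injective, and its Jacobian has absolute value $j=\frac12\sin\frac{t-s}2\gtrsim\dist(I,J)$. We have $P(z,e^{is})P(z,e^{it})=e^{\phi(z,u,v)}$, where
\[
\phi(z,u,v)=2\log(1-|z|^2)-2\log|w^2-2vw+1|,\qquad w=e^{-iu}z.
\]
Put $h(u,v)=(2\pi)^{-2}f(e^{is})f(e^{it})/j$ on the image of $I\times J$, and $h=0$ elsewhere. Then
\[
E_If(z)E_Jf(z)=\iint e^{i\la\phi}e^{\phi/2}h\,du\,dv,\qquad\|h\|_{L^2(\BR^2)}^2\lesssim\frac{\|f\|_{L^2(I)}^2\|f\|_{L^2(J)}^2}{\dist(I,J)}.
\]

It remains to check that $\phi$ is nondegenerate. For fixed $u$, the function $W=W_1+iW_2=\frac{1+w}{1-w}$ is a coordinate on $\BD$ with $W_1>0$. At $v=1$,
\[
\partial_u\phi=4\Im\frac w{1-w}=2W_2,\qquad\partial_v\phi=4\Re\frac w{(1-w)^2}=W_1^2-W_2^2-1.
\]
The Jacobian of this pair with respect to $(W_1,W_2)$ is $-4W_1\ne0$. By compactness, if $c$ is small then $\phi$ is smooth and nondegenerate near $Z\times[0,2\pi]\times[\cos\frac c2,1]$. Now apply \eqref{eq:Hor}, taking for $a$ the product of $e^{\phi/2}$ and a fixed cutoff equal to $1$ on that set.
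\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Decrease $c$ so that $2\pi/c$ is an integer. If $\delta>c/2$, the theorem follows from \eqref{eq:hyp} with $I=\BT$. Otherwise it suffices to bound $E_{I_0}f$ for an interval $I_0=[t_0,t_1]\subset[0,2\pi]$ of length $c$. Choose $m\ge1$ with $\delta\le2^{-m}c<2\delta$, and divide $I_0$ into $2^m$ equal cells, whose endpoints we call grid points. Let $\cI$ be the set of dyadic subintervals of $I_0$ of generations $0,\dots,m$. We claim that, on $Z$,
\begin{equation}\label{eq:pointwise}
|E_{I_0}f|^6\lesssim\delta^3M^6+m^2M^2\sum_{I,J\in\cI}\dist(I,J)\,|E_If\,E_Jf|^2.
\end{equation}

Fix $z\in Z$ and put $A=|E_{I_0}f(z)|$. We may assume $A>8M(2\delta)^{1/2}$. Multiplying $f$ by a constant of modulus one, we may also assume $E_{I_0}f(z)=A$. As $x$ runs through the grid points, $\Re E_{[t_0,x]}f(z)$ moves from $0$ to $A$, in steps smaller than $A/8$ by \eqref{eq:hyp}. Let $s$ and $t$ be the first grid points at which it is at least $A/4$ and at least $A/2$, respectively. Its values there are less than $3A/8$ and $5A/8$. Hence $t_0<s<t<t_1$, and each of the intervals $[t_0,s]$, $[s,t]$, $[t,t_1]$ contributes at least $A/8$. Using \eqref{eq:hyp} for the middle one, we obtain
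\[
(A/8)^6\le M^2(t-s)\,|E_{[t_0,s]}f(z)|^2\,|E_{[t,t_1]}f(z)|^2.
\]
By binary expansion, each outer interval is a union of at most $m$ non-overlapping members of $\cI$. If $I\subset[t_0,s]$ and $J\subset[t,t_1]$, then $t-s\le\dist(I,J)$. So Cauchy--Schwarz gives \eqref{eq:pointwise}.

Integrate \eqref{eq:pointwise} over $Z$ and apply Lemma \ref{lem:bil}. Since $\sum_{I\in\cI}\|f\|_{L^2(I)}^2\le(m+1)\|f\|_2^2$ and $m\lesssim\log\frac1\delta$, the theorem follows. \qed

\section{Improved boundary arc estimates}\label{sec:arc}

\subsection{Hecke--Maass forms}
We begin with the standard facts that we need.

\subsubsection{Quaternion algebras}
By the Cayley transform, we identify $D\otimes\BR\cong M_2(\BR)$ with the algebra of matrices
\[
[\alpha,\beta]=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad\alpha,\beta\in\BC.
\]
The reduced norm $\nrd$ and trace $\trd$ become the determinant and trace, and the standard involution is $[\alpha,\beta]^*=[\bar\alpha,-\beta]$. The order $R$ is stable under this involution, and $\nrd$ and $\trd$ are integers on $R$. As $D$ is a division algebra, $0$ is the only element of $R$ of norm zero.

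The matrices of determinant one form the group $G=\mathrm{SU}(1,1)$, which acts on $\BD$ and $\BT$ by M\"obius maps. The set $\Omega=\{g\in G:g0\in Z\}$ is compact, and $\Gamma\Omega=G$. We regard $\psi$ as the function $g\mapsto\psi(g0)$ on $\Gamma\backslash G$, and scale Haar measure so that its norm is still one.

\subsubsection{Hecke operators}
For $n\ge1$ let $R(n)=\{\eta\in R:\nrd\eta=n\}$, and for $\eta\in R(n)$ let $\tilde\eta=\eta/\sqrt n\in G$. For any function $\Phi$ on $\Gamma\backslash G$, set
\[
T_n\Phi(g)=\frac1{\sqrt n}\sum_{\eta\in\Gamma\backslash R(n)}\Phi(\tilde\eta g).
\]
There is an integer $q_0$, depending on $R$, such that for $m,n$ coprime to $q_0$,
\begin{equation}\label{eq:Hecke}
|\Gamma\backslash R(n)|=\sum_{d\mid n}d,\qquad T_nT_m=\sum_{d\mid(m,n)}T_{mn/d^2};
\end{equation}
see \cite{Eic,IS}. The second formula is an identity between finite sums of cosets, so it applies to every $\Phi$. By hypothesis, $T_n\psi=\la(n)\psi$ when $(n,q_0)=1$.

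\subsubsection{The principal series}
Since $P(g0,\zeta)=|(g^{-1})'(\zeta)|$, the formula
\[
\pi(g)v(\zeta)=P(g0,\zeta)^{\frac12+i\la}\,v(g^{-1}\zeta)
\]
defines a unitary representation of $G$ on $L^2(\BT)$. This is the spherical principal series, which is irreducible \cite[Chapter II, \S5]{Kna}. The matrix coefficient of the constant function $1$ under $\pi$ equals that of $\psi$ under right translation, because both are radial eigenfunctions on $\BD$ with the same eigenvalue and with value $1$ at the origin. So there is a linear isometry $v\mapsto\Psi_v$ from $L^2(\BT)$ onto the closed span of the right translates of $\psi$, with
\[
\Psi_1=\psi,\qquad\Psi_{\pi(h)v}(g)=\Psi_v(gh).
\]
By Sobolev embedding it maps $C^\infty(\BT)$ continuously into $C^\infty(\Gamma\backslash G)$. The operators $T_n$ are bounded on $L^2(\Gamma\backslash G)$ and commute with right translations, so
\begin{equation}\label{eq:eigen}
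T_n\Psi_v=\la(n)\Psi_v\qquad\text{for all }v\text{ and all }n\text{ coprime to }q_0.
\end{equation}

\subsection{Boundary values}
Fix a nonnegative $\rho\in C_0^\infty((-1,1))$ of integral one. For an arc $I$, let $\chi_I$ be the convolution of $1_I$ with $\la\rho(\la t)$. Then $\chi_\BT=1$, $0\le\chi_I\le1$, and
\begin{equation}\label{eq:chi}
\int_0^{2\pi}|\partial_t\chi_I|\,dt\le2,\qquad\partial_t^j\chi_I\lesssim_j\la^j,\qquad\|\chi_I-1_I\|_2\lesssim\la^{-\frac12}.
\end{equation}

\begin{lemma}\label{lem:f}
There is $f\in L^2(\BT)$ with $\|f\|_2\lesssim\la^{\frac12+\e}$ such that, for all $g\in\Omega$ and all arcs $I$,
\[
\Psi_{\chi_I}(g)=\int_\BT f\cdot\pi(g)\chi_I\,d\zeta+O(\la^{-2}).
\]
\end{lemma}

\begin{proof}
Let $e_k(\zeta)=\zeta^k$. Each $\Psi_{e_k}$ has norm one, so the integral of $\sum_{k\in\BZ}(1+k^2/\la^2)^{-1}|\Psi_{e_k}|^2$ over $\Gamma\backslash G$ is $O(\la)$. Hence there is $g_0\in\Omega$ for which the numbers $c_k=\Psi_{e_k}(g_0)$ satisfy
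\[
\sum_k\frac{|c_k|^2}{1+k^2/\la^2}\lesssim\la.
\]
Thus $f_0=\sum_{|k|\le\la^{1+\e}}\bar c_ke_k$ has norm $O(\la^{1/2+\e})$, and $c_k\lesssim|k|$ for $|k|\ge\la$.

Let $v=\pi(g_0^{-1}g)\chi_I$. By \eqref{eq:chi} and the compactness of $\Omega$ we have $\partial_t^jv\lesssim_j\la^j$, so $\langle v,e_k\rangle\lesssim_j(\la/|k|)^j$. Taking $j$ large in terms of $\e$, we find
\[
\Psi_{\chi_I}(g)=\Psi_v(g_0)=\sum_kc_k\langle v,e_k\rangle=\langle v,f_0\rangle+O(\la^{-2}).
\]
As $\langle v,f_0\rangle=\langle\pi(g)\chi_I,\pi(g_0)f_0\rangle$, we may take $f=\overline{\pi(g_0)f_0}$.
\end{proof}

\subsection{Matrix coefficients}
Let $\la^{-1}\le\theta\le2\pi$, and let $\chi=\chi_I$ for the arc $I$ of length $\theta$ centered at $1$. Define
\[
F(h)=|\langle\pi(h)\chi,\chi\rangle|\quad\text{for }h\in\Omega^{-1}\Omega,\qquad F(h)=0\quad\text{for all other }h\in G.
\]
We recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste}. Let $\varphi$ be real and smooth with $|\varphi^{(k)}|\ge\mu$ on an interval, where either $k=2$, or $k=1$ and $\varphi'$ is monotone. Then on that interval $\int e^{i\varphi}a\lesssim\mu^{-1/k}(\sup|a|+\int|a'|)$.

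\begin{lemma}\label{lem:F}
There is a constant $C\ge1$ such that, if $h=[\alpha,\beta]$ and $F(h)\ne0$, then
\[
|\alpha|\le C,\qquad|\Im(\alpha+\beta)|\le C\theta,\qquad F(h)\lesssim\min\bigl(\theta,(\la|\beta|)^{-\frac12}\bigr).
\]
\end{lemma}

\begin{proof}
As $h$ lies in a fixed compact set, $\alpha$ and $\beta$ are bounded and $h$ is uniformly Lipschitz on $\BT$. The support of $\chi$ lies within $2\theta$ of $1$ and meets its image under $h$. Hence $h$ moves the point $1$ by $O(\theta)$. The distance moved is $2|\Im(\alpha+\beta)|/|\alpha+\beta|$, which gives the second inequality. Also $F(h)\le\|\chi\|_2^2\lesssim\theta$.

For the last bound, write $h0=re^{it_0}$. Then $r=|\beta/\alpha|\sim|\beta|$ and $1-r\gtrsim1$, and we may assume $\la r\ge1$. Substituting $\zeta=e^{i(t_0+t)}$ gives $F(h)=|\int_0^{2\pi}e^{-i\la\varphi}a\,dt|$, where
\[
\varphi=\log Q,\qquad Q=1-2r\cos t+r^2\sim1,\qquad a=\tfrac1{2\pi}P(h0,\zeta)^{\frac12}\chi(h^{-1}\zeta)\chi(\zeta).
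\]
By \eqref{eq:chi}, $\sup|a|+\int|a'|\lesssim1$. Moreover,
\[
\varphi'=\frac{2r\sin t}Q,\qquad\varphi''=\frac{2r\bigl((1+r^2)\cos t-2r\bigr)}{Q^2}.
\]
At the zeros of $\sin t$ we have $|(1+r^2)\cos t-2r|\ge(1-r)^2$. So $|\varphi''|\gtrsim r$ on fixed neighborhoods of these points, and $|\varphi'|\gtrsim r$ elsewhere. Since $\varphi''$ has only two zeros, van der Corput's lemma on $O(1)$ intervals gives $F(h)\lesssim(\la r)^{-1/2}$.
\end{proof}

Lemma \ref{lem:F} tells us what to count. For $g\in G$ and $L\ge1$, let $\sN(g,L,r,\theta)$ be the set of $\eta\in R$ with $1\le\nrd\eta\le L^2$ for which $g^{-1}\tilde\eta g=[\alpha,\beta]$ satisfies
\[
|\alpha|\le C,\qquad|\beta|\le r,\qquad|\Im(\alpha+\beta)|\le C\theta.
\]

\begin{proposition}\label{prop:count}
Let $L^{-1}\le r\le C$ and $0<\theta\le2\pi$, and put $B=L+L^3r^2\theta$. Uniformly in $g$, the set $\sN(g,L,r,\theta)$ has $O(LB)$ elements, and $O(L^\e B)$ of them have square norm.
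\end{proposition}

The proof is in Section \ref{sec:count}. Fix $g\in G$ and put $S(n)=\sum_{\eta\in R(n)}F(g^{-1}\tilde\eta g)$. The proposition implies that, for $1\le L\le\la$,
\begin{equation}\label{eq:S}
\frac1L\sum_{n\le L^2}S(n)+\sum_{\ell\le L}S(\ell^2)\lesssim\la^\e\theta\bigl(L+L^3\la^{-\frac12}\bigr).
\end{equation}
Indeed, let $r$ run over the $O(\log\la)$ numbers $C,C/2,C/4,\dots$ that are at least $1/L$. For the smallest of them we have $B\lesssim L$, and we bound the terms with $|\beta|\le r$ using $F\lesssim\theta$. For each of the others, the terms with $r/2<|\beta|\le r$ contribute
\[
\lesssim L^\e\min\bigl(\theta,(\la r)^{-\frac12}\bigr)(L+L^3r^2\theta)\lesssim L^\e\theta\bigl(L+L^3\la^{-\frac12}\bigr).
\]

\subsection{Amplifier}

\begin{proposition}\label{prop:amp}
For every arc $I$ of length $\theta\ge\la^{-1}$ and every $g\in G$, we have $\Psi_{\chi_I}(g)\lesssim\la^{\frac5{12}+\e}\theta^{\frac12}$.
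\end{proposition}

\begin{proof}
Rotating $I$ replaces $\Psi_{\chi_I}$ by a right translate, so we may assume $\chi_I=\chi$. Let $N=\la^{1/6}$, which we may assume exceeds $q_0$. For a prime $p\in[N,2N]$, \eqref{eq:Hecke} gives $\la(p)^2-\la(p^2)=1$, so $|\la(p^j)|\ge\frac12$ for $j=1$ or $j=2$. Hence there is one $j\in\{1,2\}$ for which
\[
\cA=\{p^j:\ p\in[N,2N]\text{ prime},\ |\la(p^j)|\ge\tfrac12\}
\]
has $\gtrsim N/\log N$ elements. For $n\in\cA$, choose a set $R_n$ of representatives for $\Gamma\backslash R(n)$ such that $\tilde\eta g\in\Omega$ for all $\eta\in R_n$. Put
\[
w=\sum_{n\in\cA}\frac{|\la(n)|}{\la(n)}\,\frac1{\sqrt n}\sum_{\eta\in R_n}\pi(\tilde\eta g)\chi.
\]
This sum has $O(N^3)$ terms. By \eqref{eq:eigen} and Lemma \ref{lem:f},
\begin{equation}\label{eq:CS}
\Psi_\chi(g)\sum_{n\in\cA}|\la(n)|=\int_\BT fw\,d\zeta+O(\la^{-1})\lesssim\la^{\frac12+\e}\|w\|_2+\la^{-1}.
\end{equation}

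To estimate $\|w\|_2$, let $\Phi(y)=\sum_{\gamma\in\Gamma}F(g^{-1}\gamma y)$, so that $T_m\Phi(y)=m^{-1/2}\sum_{\eta\in R(m)}F(g^{-1}\tilde\eta y)$. For $\eta\in R_m$ we have $\tilde\eta^{-1}=\eta^*/\sqrt m$, and the $\eta^*$ are distinct elements of $R(m)$. Since $\pi$ is unitary and $F\ge0$, it follows that
\begin{align*}
\|w\|_2^2&\le\sum_{m,n\in\cA}\frac1{\sqrt{mn}}\sum_{\eta'\in R_n}\sum_{\eta\in R_m}F(g^{-1}\tilde\eta^{-1}\tilde\eta'g)\\
&\le\sum_{m,n\in\cA}T_nT_m\Phi(g)=\sum_{m,n\in\cA}\sum_{d\mid(m,n)}\frac d{\sqrt{mn}}\,S\Bigl(\frac{mn}{d^2}\Bigr).
\end{align*}
The number $mn/d^2$ equals $1$ for $|\cA|$ of the terms. Each of its other values occurs at most twice, and has the form $pp'$ or $(pp')^2$ with primes $p,p'\in[N,2N]$. Using \eqref{eq:S} with $L=1$, $2N$ and $4N^2$, we get
\[
\|w\|_2^2\lesssim NS(1)+\frac1N\sum_{n\le4N^2}S(n)+\frac1{N^2}\sum_{\ell\le4N^2}S(\ell^2)\lesssim\la^\e\theta\bigl(N+N^4\la^{-\frac12}\bigr)\lesssim\la^\e\theta N.
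\]
So \eqref{eq:CS} gives $\Psi_\chi(g)\lesssim\la^{\frac12+\e}N^{-\frac12}\theta^{\frac12}=\la^{\frac5{12}+\e}\theta^{\frac12}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arc}}
Take $f$ from Lemma \ref{lem:f}. The case $I=\BT$ of that lemma says that $\psi=E_\BT f+O(\la^{-2})$ on $Z$. Now let $z=g0$ with $g\in\Omega$, and let $|I|\ge\la^{-5/6}$. The arc $J=g^{-1}I$ has length $|J|\sim|I|$, and $\pi(g)1_J=P(z,\cdot)^{\frac12+i\la}1_I$. By Lemma \ref{lem:f}, \eqref{eq:chi} and Proposition \ref{prop:amp},
\[
E_If(z)=\int_\BT f\cdot\pi(g)1_J\,d\zeta=\Psi_{\chi_J}(g)+O\bigl(\la^{-2}+\la^{-\frac12}\|f\|_2\bigr)\lesssim\la^{\frac5{12}+\e}|I|^{\frac12}+\la^\e.
\]
Since $|I|\ge\la^{-5/6}$, this is \eqref{eq:arc}. \qed

\section{Counting}\label{sec:count}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Write $\eta\in\sN(g,L,r,\theta)$ as $\eta=\frac12(\tau+\xi)$, where $\tau=\trd\eta\in\BZ$ and $\xi=\eta-\eta^*\in R$ has trace zero. With $n=\nrd\eta$, we have
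\begin{equation}\label{eq:norm}
|\tau|\le2CL,\qquad\nrd\xi=4n-\tau^2.
\end{equation}

We first show that there are $O(B)$ possible $\xi$. Define real linear coordinates on the trace zero elements by $g^{-1}\xi g=[\,i(x_3-x_2),\,x_1+ix_2\,]$, so that
\[
\nrd\xi=x_3^2-2x_2x_3-x_1^2.
\]
Our $\xi$ have $x_1+ix_2=2\sqrt n\,\beta$ and $x_3=2\sqrt n\,\Im(\alpha+\beta)$. They therefore lie in the region
\[
|x_1|,|x_2|\le2Lr,\qquad|x_3|\le2CL\theta.
\]
Let $\kappa=\min(1,L\theta)$, and cover this region by boxes with sides $\frac13$, $\frac1{3\kappa}$, $\frac\kappa3$ in the directions $x_1,x_2,x_3$. If $\xi$ and $\xi'$ lie in the same box, then $|\nrd(\xi-\xi')|\le\frac49$. This norm is an integer, so it vanishes, and $\xi=\xi'$ because $D$ is a division algebra. Since $Lr\ge1$ and $L\theta/\kappa\ge1$, the number of boxes needed is
\[
\lesssim Lr\,(1+\kappa Lr)\,\frac{L\theta}\kappa=Lr\max(1,L\theta)+L^3r^2\theta\lesssim B.
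\]

There are $O(L)$ choices of $\tau$, which proves the first assertion. For the second, let $n=\ell^2$ with $1\le\ell\le L$. The case $\xi=0$ gives $O(L)$ elements. If $\xi\ne0$, then by \eqref{eq:norm}
\[
(2\ell-\tau)(2\ell+\tau)=\nrd\xi
\]
is a nonzero integer of size $O(L^2)$. The divisor bound leaves $O(L^\e)$ choices of $\tau$ for each $\xi$, so the total is $O(L^\e B)$.
\end{proof}

\end{document}
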